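# Approximation Schemes for $k$-Means Clustering and Low-Rank Approximation with Many Missing Entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give approximation schemes for incomplete data that place no bound on the number of missing entries of a point. The governing parameter is the *semi-ladder index* $\tau$: the length of a longest sequence of input points in which each point has a coordinate that all its predecessors miss. For $n$ points in dimension $d$, we compute a $(1+\epsilon)$-approximate $k$-means clustering in $(k/\epsilon)^{O(k\tau/\epsilon)}nd$ time. For fixed $k$, this is a polynomial-time approximation scheme even if 99% of the entries are missing at random and an adversary then chooses the values. For rank-$k$ approximation, we obtain a linear-time scheme when $\tau$ is bounded and a quasi-polynomial scheme when entries are missing at random. Both problems have coresets whose size depends only on $k$, $\tau$ and $\epsilon$. Among classes of patterns closed under taking subpatterns and revealing entries, our results determine exactly which admit approximation schemes, unless NP has randomized polynomial-time algorithms.

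## 1 Introduction

Two standard ways to summarize a point set are to fit $k$ centers ($k$-means clustering) and to fit a $k$-dimensional subspace (rank-$k$ approximation). Both are often applied to tables with missing entries. Following Gao, Langberg and Schulman [11], we view an incomplete point as the axis-parallel affine subspace of its completions. Only its observed entries then contribute to the squared error.

Missing entries make both problems inapproximable. Already for $k=3$, it is NP-hard to decide whether error zero is possible [16, 18]. The known approximation schemes for $k$-means therefore assume that each point misses at most $\Delta$ entries. Eiben et al. [8] obtained running time $2^{\mathrm{poly}(k,\Delta,1/\epsilon)}n^2d$, and Cho and Oh [6] improved it to
$$2^{O(\frac{\Delta^4k}{\epsilon}(\log\frac{\Delta}{\epsilon}+k))}nd .$$
Neither bound is polynomial for a table in which one percent of the entries are missing, and the hardness result shows that no bound in terms of $\Delta$ alone can be. We show that a condition on the *arrangement* of the missing entries suffices, however many there are.

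**Related work.** For complete points, Kumar, Sabharwal and Sen [13] gave a linear-time scheme for $k$-means, and Ackermann, Blömer and Sohler [1] refined its analysis. Eiben et al. [8] asked whether incomplete points have small coresets. Braverman, Jiang, Krauthgamer and Wu [4] constructed coresets of size $(\Delta k)^{O(\min\{\Delta,k\})}(\epsilon^{-1}d\log n)^2$. Ganian et al. [10] gave exact algorithms for a different regime, in which the observed entries form a structurally sparse graph.

For low-rank approximation, Razenshteyn, Song and Woodruff [19] achieved relative error when the matrix marking the observed entries has low rank. Musco, Musco and Woodruff [17] treated many patterns of high rank, at the price of additive error and an output rank larger than $k$. They asked which property of a pattern determines the difficulty of the problem.

**Our results.** Let $\tau$ be the semi-ladder index defined in Section 2. It is at most $\Delta+1$, but it can be far smaller. For example, $\tau<2t$ if no $t$ points miss $t$ common coordinates. If the missing entries are the incidences of a projective plane, then $\Delta\approx\sqrt n$ and $\tau\le3$.

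1. **Clustering.** A $(1+\epsilon)$-approximate $k$-means clustering can be found in $(k/\epsilon)^{O(k\tau/\epsilon)}nd$ time (Theorem 9). This is polynomial for fixed $k$ and $\epsilon$ when each entry is observed independently with any fixed probability $\pi>0$. An adversary may see the pattern, reveal more entries, and then choose all values (Corollary 10).
2. **Low-rank approximation.** There is a $(1+\epsilon)$-approximation of rank at most $k$ that takes quasi-polynomial time in the same random model (Theorem 15). For fixed $k,\tau,\epsilon$, there is one that takes $O(nd)$ time (Theorem 20). Neither assumes incoherence, a bounded condition number, or a noise model.
3. **Coresets.** Both problems have coresets of size $(2k)^{O(\tau)}\epsilon^{-2}\log^4(1/\epsilon)$. With $\Delta$ missing entries per point, the size is $\binom{k+\Delta}{k}\mathrm{poly}(k,\Delta)\,\epsilon^{-2}\log^4(1/\epsilon)$ (Theorem 19). This removes both $d$ and $n$ from the bound of [4], and the binomial factor is necessary.
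4. **A dichotomy.** Consider a class of patterns closed under taking subpatterns and revealing entries. Either both problems have linear-time approximation schemes on it for every fixed $k$, or both are NP-hard to approximate within any factor for $k=3$ (Theorem 21).

The linear dependence on $\tau$ in the exponent of the first result is optimal under the Exponential Time Hypothesis. The linear-time low-rank scheme is doubly exponential in $\tau$. We do not know whether low-rank approximation has a polynomial-time scheme in the random model.

## 2 Preliminaries

**Incomplete points and costs.** As in [6], let $\mathbb H^d=(\mathbb R\cup\{\otimes\})^d$ and $\mathrm{dom}(p)=\{i\in[d]:p_i\ne\otimes\}$. A point $p$ *observes* the coordinates in $\mathrm{dom}(p)$ and *misses* the others. The input $P$ consists of $n$ points, and its *pattern* records which point observes which coordinate. Points with empty domain are ignored. We write
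$$\|u\|_p^2=\sum_{i\in\mathrm{dom}(p)}u_i^2,\qquad P_T=\{p\in P:T\subseteq\mathrm{dom}(p)\},\qquad P_i=P_{\{i\}}.$$

A *solution* is a matrix $V\in\mathbb R^{d\times k}$. Let $\mathcal X$ be the standard basis of $\mathbb R^k$ for $k$-means, and let $\mathcal X=\mathbb R^k$ for rank-$k$ approximation. For positive weights $w_p$, equal to one unless stated otherwise, put
$$\mathrm{cost}(p,V)=\min_{x\in\mathcal X}\|p-Vx\|_p^2,\qquad \mathrm{cost}(P,V)=\sum_{p\in P}w_p\,\mathrm{cost}(p,V).$$
A minimizer $x$ is called a *coefficient vector* of $p$ for $V$. An *$\epsilon$-coreset* is a reweighted subset of $P$ that preserves the cost of every solution within a factor $1\pm\epsilon$.

Let $\mathrm{opt}=\inf_V\mathrm{cost}(P,V)$. A solution is $(1+\epsilon)$-approximate if its cost is at most $(1+\epsilon)\mathrm{opt}$. For low-rank approximation, $\mathrm{opt}$ can be zero without being attained. In that case our algorithms report this and return a solution below any prescribed positive cost.

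We assume $0<\epsilon\le1/2$ and $nd\ge2$. Running times count arithmetic operations and comparisons on reals. The last step of the low-rank algorithms also extracts real roots of univariate polynomials.

**Semi-ladders.** A *semi-ladder* is a sequence $(p_1,i_1),\dots,(p_\ell,i_\ell)$ such that $p_a$ observes $i_a$, and $p_b$ misses $i_a$ whenever $b<a$. The *semi-ladder index* is the maximum length of such a sequence. This is the index studied by Fabiański et al. [9], applied to the bipartite graph of missing entries. Our algorithms receive an upper bound $\tau\ge1$ on it.

A pattern is *$\pi$-semi-random* if each entry is first observed independently with probability $\pi$, after which an adversary may reveal further entries.

**Lemma 1.**

(a) The index does not increase when points or coordinates are deleted. It is unchanged when the roles of points and coordinates are exchanged.

(b) The index is at most $\Delta+1$ if each point misses at most $\Delta$ coordinates. It is less than $2t$ if no $t$ points miss $t$ common coordinates.

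(c) There are at most $(n+1)^\tau$ distinct sets $P_i$.

(d) With probability at least $1-1/(nd)$, a $\pi$-semi-random pattern has index at most $\lceil4\ln(nd)/\pi\rceil$, whatever the adversary does.

*Proof.* Deletion creates no semi-ladder, and reversing a semi-ladder gives one in the transposed pattern. This proves (a). For (b), note that $p_1$ misses $i_2,\dots,i_\ell$, and that $p_1,\dots,p_t$ miss $i_{t+1},\dots,i_{2t}$.

For (c), repeatedly choose a point outside $P_i$ that observes a coordinate missed by all earlier choices. This stops after at most $\tau$ choices. If $I$ is the union of their domains, then $P\setminus P_i=\{p:\mathrm{dom}(p)\subseteq I\}$. So the chosen points determine $P_i$.

For (d), a semi-ladder of length $\ell$ requires $\binom\ell2$ distinct entries to be missing before the adversary acts. For $\ell=\lceil4\ln(nd)/\pi\rceil+1$, a union bound gives probability at most $(nd)^\ell e^{-\pi\ell(\ell-1)/2}\le(nd)^{-\ell}$. ∎

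**Tools.** Sections 5 and 6 use three standard results.

**Lemma 2 (matrix Chernoff bound [20]).** Suppose that independent positive semidefinite $r\times r$ matrices have norm at most $\rho$ and that the expectation of their sum is the identity. For $0<\eta\le1$, the sum has all eigenvalues in $[1-\eta,1+\eta]$ except with probability $2re^{-\eta^2/(3\rho)}$.

**Lemma 3 (Dudley's bound, see [15]).** Let $X\subseteq\mathbb R^n$ lie within distance $\rho$ of the origin, and let $\mathcal N(t)$ be the least number of Euclidean balls of radius $t$ that cover $X$. For uniform $\varsigma\in\{\pm1\}^n$ and $0<\alpha\le\rho/2$,
$$\mathbb E\sup_{u\in X}|\langle\varsigma,u\rangle|=O\Big(\alpha\sqrt n+\int_\alpha^\rho\sqrt{\log(2\mathcal N(t))}\,dt\Big).$$

**Lemma 4 ([3]).** Any $M\ge2$ polynomials of degree at most $M$ in $\nu$ real variables realize $M^{O(\nu)}$ sign vectors. These can be listed, with an algebraic sample point for each, in $M^{O(\nu)}$ time. The same time suffices to compute the image of the set realizing a given sign vector under a rational function of degree at most $M$ defined on it.

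## 3 Overview of the Algorithms

**Sketch of earlier algorithms.** The algorithms of [1, 6, 8, 13] alternate between two kinds of phases. A sampling phase learns part of a center. A pruning phase discards points that are already served cheaply. In [6, 8], the first sample from a cluster fixes all but $\Delta$ coordinates of its center, and later phases fix the rest one at a time. In [6], the pruning error is charged once per sampling phase, so the threshold for sampling must shrink as the number of phases grows.

**Comparison with our algorithm.** We keep this framework and change three things.

- We never select a coordinate. A sampled point contributes to every coordinate that still needs data, and $\tau$ bounds the number of useful samples.
- The samples for one coordinate now come from adaptively shrinking sets. A supermartingale recovers the $1+1/m$ bound of Inaba, Katoh and Imai [12] for the mean of $m$ samples.
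- We charge all pruning errors together, so the threshold is $\Theta(\epsilon)$ regardless of $\tau$.

The resulting exponent is linear in $\tau$, which gives polynomial time when $\tau=O(\log(nd))$.

**Low-rank approximation and coresets.** Once the coefficient vectors are fixed, each coordinate is a regression problem on its own set $P_i$. The main step is to bound the sum, over all points, of the *largest* leverage score that the point has in any of these problems. One leverage-score sample [7] then serves all the regressions. Following [19], we treat the coefficients of the sampled points as unknowns and use real algebraic algorithms.

The same kind of bound controls sensitivities [14], after the points are moved onto a good solution as in [21]. We obtain coresets by random halving, with growing groups in the spirit of Chazelle and Matoušek [5].

## 4 For $k$-Means Clustering

Fix an optimal clustering $P^*_1,\dots,P^*_k$, and let $t(p)$ be the index of the cluster containing $p$. Put $m=\lceil6/\epsilon\rceil$ and $c=\epsilon/48$.

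### 4.1 Algorithm Using an Oracle

We first assume an oracle that returns $t(p)$. For every cluster $t$ and coordinate $i$, the algorithm keeps a list $L_{t,i}$ of at most $m$ numbers. To *insert* $p$ into cluster $t$, it appends $p_i$ to $L_{t,i}$ for every $i\in\mathrm{dom}(p)$ whose list is not full.

The lists define partial centers $u_t\in\mathbb H^d$. The entry $(u_t)_i$ is the average of $L_{t,i}$ if that list is full, and $\otimes$ otherwise. An entry never changes once it is defined.

A point $p$ is *closed* for $t$ if $\mathrm{dom}(p)\subseteq\mathrm{dom}(u_t)$, and *open* for $t$ otherwise. Its *estimate* is
$$\mathrm{est}(p)=\min\{\|p-u_t\|_p^2: p\text{ is closed for }t\},$$
where $\min\emptyset=\infty$. Ties between estimates are broken by a fixed order.

> **Algorithm 1: Idealized $k$-Means**
>
> Start with $R=P$ and empty lists. While $R\ne\emptyset$:
>
> 1. Let $U$ be the set of points $p\in R$ that are open for $t(p)$.
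> 2. *Sampling phase.* If $|U|>c|R|$, choose $p\in U$ uniformly and insert it into cluster $t(p)$. The point stays in $R$.
> 3. *Pruning phase.* Otherwise, remove from $R$ the $\lceil|R|/2\rceil$ points with the smallest estimates.
>
> Return the partial centers, with $\otimes$ replaced by $0$.

The *charge* of a run is the sum of the estimates of the points at the moments of their removal. The cost of the returned solution is at most the charge.

**Lemma 5.** There are at most $km\tau$ sampling phases.

*Proof.* Let $p_1,p_2,\dots$ be the points inserted into one cluster, with repetitions. Each $p_a$ observes a coordinate $i_a$ whose list was not yet full. Hence at most $m-1$ earlier terms observe $i_a$. Color the terms in order with $m$ colors, giving term $a$ a color different from those of these earlier terms. Each color class is a semi-ladder, so there are at most $m\tau$ terms. ∎

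### 4.2 Analysis of the Approximation Factor

If at some moment $p$ lies in $R$ and is closed for $t(p)$, let $\mathrm{own}(p)=\|p-u_{t(p)}\|_p^2$. Otherwise, let $\mathrm{own}(p)=0$. Put $Y=\sum_p\mathrm{own}(p)$.

**Lemma 6.** $\mathbb E[Y]\le(1+1/m)\,\mathrm{opt}$.

*Proof.* Fix $t$ and $i$, and let $\mathrm{opt}_{t,i}$ be the contribution of cluster $t$ and coordinate $i$ to the optimum. At any moment, put $Q=R\cap P_t^*\cap P_i$, $j=|L_{t,i}|$, and
$$\Phi=\sum_{q\in Q}\Big(\sum_{x\in L_{t,i}}(q_i-x)\Big)^2 .$$
Stop when the list becomes full or the algorithm ends. We claim that until then, $\Phi-j(j+1)\mathrm{opt}_{t,i}$ is a supermartingale.

A pruning phase only deletes terms of $\Phi$. A sampling phase changes $\Phi$ and $j$ only if the sample $p$ lies in $Q$. Since the list is not full, $Q\subseteq U$. Conditioned on $p\in Q$, the sample is therefore uniform in $Q$.

Let $\mu$ be the mean of $q_i$ over $Q$, and put
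$$D=\sum_{q\in Q}(q_i-\mu)^2\le\mathrm{opt}_{t,i},\qquad z=\sum_{x\in L_{t,i}}(\mu-x).$$
Then $\Phi=j^2D+|Q|z^2$. Its conditional expectation after the insertion is
$$(j+1)^2D+|Q|\,\mathbb E(z+\mu-p_i)^2=\Phi+2(j+1)D .$$
Since $j(j+1)$ increases by $2(j+1)$, the claim follows.

The number of phases is bounded, so $\mathbb E[\Phi]\le m(m+1)\mathrm{opt}_{t,i}$ at the stopping time. If the list never fills, the pair $(t,i)$ contributes nothing to $Y$. If it fills, every point contributing through $(t,i)$ belongs to $Q$ at that moment, so the contribution is at most $\Phi/m^2$. Summing over $t$ and $i$ proves the lemma. ∎

**Lemma 7.** The charge of every run is at most $(1+8c)Y$.

*Proof.* A point outside $U$ at its removal has $\mathrm{est}(p)\le\mathrm{own}(p)$. These points contribute at most $Y$.

In the $l$-th pruning phase, let $n_l=|R|$ and let $\theta_l$ be the largest estimate removed. The removed points of $U$ contribute at most $cn_l\theta_l$. More than $n_l/2$ points of $R$ have estimate at least $\theta_l$, and at most $cn_l\le n_l/4$ of them lie in $U$. Hence more than $n_l/4$ points satisfy $\mathrm{own}(p)\ge\theta_l$. In particular, $\theta_l$ is finite.

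Fix $x>0$. Apply this observation to the first phase with $\theta_l\ge x$, if there is one. Since $n_{l+1}\le n_l/2$, we get
$$\sum_{l:\ \theta_l\ge x}n_l\le8\,|\{p:\mathrm{own}(p)\ge x\}| .$$
Integrating over $x$ gives $\sum_ln_l\theta_l\le8Y$. ∎

**Lemma 8.** With probability at least $1/2$, the charge is at most $(1+\epsilon)\mathrm{opt}$.

*Proof.* By Lemmas 6 and 7, the expected charge is at most $(1+\epsilon/6)^2\mathrm{opt}\le(1+\epsilon/2)\mathrm{opt}$. The charge is always at least $\mathrm{opt}$. Apply Markov's inequality to the difference. ∎

### 4.3 Algorithm without the Oracle

We now try both kinds of phases and all cluster indices. The argument $\delta$ is the number of insertions still allowed.

> **Algorithm 2: $\mathsf{Means}(L,R,\delta)$**
>
> 1. If $R=\emptyset$, return the partial centers, with $\otimes$ replaced by $0$.
> 2. Obtain $R'$ from $R$ by a pruning phase, and call $\mathsf{Means}(L,R',\delta)$.
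> 3. If $\delta>0$, choose $p\in R$ uniformly. For each $t\in[k]$, obtain $L^t$ from $L$ by inserting $p$ into cluster $t$, and call $\mathsf{Means}(L^t,R,\delta-1)$.
> 4. Among the solutions returned by these calls, return one of least cost on $R$.

**Theorem 9.** Given $n$ points in $\mathbb H^d$ with semi-ladder index at most $\tau$, a $(1+\epsilon)$-approximate $k$-means clustering can be computed with probability at least $1/2$ in $(k/\epsilon)^{O(k\tau/\epsilon)}nd$ time.

*Proof.* Call $\mathsf{Means}$ with empty lists, $R=P$ and $\delta=km\tau$.

Every call returns a solution whose cost on its set $R$ is at most the charge along any path from that call to a leaf. This follows by induction. An insertion leaves $R$ unchanged. After a pruning step, the child's solution extends the current partial centers, so each removed point costs at most its estimate.

Consider a possible run of Algorithm 1. Its probability is the product of $1/|U|$ over its sampling phases. By Lemma 5, it occurs as a path of the recursion tree with probability equal to the product of $1/|R|$ over the same phases. This is at least $c^{km\tau}$ times its original probability. These events are disjoint for different runs, because two runs first differ in the point drawn by one and the same call.

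By Lemma 8, the algorithm therefore succeeds with probability at least $c^{km\tau}/2$. We repeat it $\lceil2c^{-km\tau}\rceil$ times and keep the best solution.

Store each list by its length and sum. With linear-time selection, one execution takes time
$$T(n,\delta)\le T(\lfloor n/2\rfloor,\delta)+k\,T(n,\delta-1)+O(k^2nd),$$
where the middle term is absent for $\delta=0$. Induction gives $T(n,\delta)=O((4k)^\delta k^2nd)$. The total time is $O((4k/c)^{km\tau}k^2nd)$. ∎

Lemma 1(d) now gives the following.

**Corollary 10.** With probability at least $1-1/(nd)$ over a $\pi$-semi-random pattern, the following holds for every choice of the values. A $(1+\epsilon)$-approximate $k$-means clustering can be computed with probability at least $1/2$ in time
$$(nd)^{O(\frac{k}{\epsilon\pi}\log\frac k\epsilon)} .$$

## 5 For Low-Rank Approximation

The lemmas of this section apply to weighted points and to both choices of $\mathcal X$.

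### 5.1 Leverage Scores under a Pattern

Assign a vector $y_p\in\mathbb R^r$ to each point. For $p\in Q\subseteq P$, the *leverage score* $\mathrm{lev}(p,Q)$ is the least $\lambda\ge0$ such that $y_py_p^\top\preceq\lambda G$, where $G=\sum_{q\in Q}y_qy_q^\top$. It equals $y_p^\top G^+y_p$, where $G^+$ is the pseudoinverse. It does not increase when $Q$ grows, and $\sum_{p\in Q}\mathrm{lev}(p,Q)\le r$.

For $h\ge1$, define
$$\lambda_p=\max\{\mathrm{lev}(p,P_T):T\subseteq\mathrm{dom}(p),\ 1\le|T|\le h\},$$
with $\max\emptyset=0$, and write $\lambda(Q)=\sum_{p\in Q}\lambda_p$. Let $\Lambda(r,h)$ be the supremum of $\lambda(P)$ over all choices of the vectors. It depends only on the pattern. Let $\Lambda^\top(r,h)$ be the same quantity for the transposed pattern.

In the next lemma, part (b) uses random sets of coordinates as in [4]. Part (c) adapts the pattern counting used for the minrank of random graphs [2].

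**Lemma 11.**

(a) Both $\Lambda(r,h)$ and $\Lambda^\top(r,h)$ are at most $(4hr^2)^\tau$.

(b) If each point misses at most $\Delta$ coordinates, then $\Lambda(r,h)\le r(h+\Delta+1)\binom{h+\Delta}{h}$ and $\Lambda^\top(r,1)\le r(\Delta+2)(\Delta+1)$.

(c) For any given $r$, with probability at least $1-1/(nd)$, a $\pi$-semi-random pattern has $\Lambda(r,1)=O(r^8\pi^{-2}\log^2(nd))$, whatever the adversary does.

*Proof.* Discard the points with $\lambda_p=0$, and assume that some remain. Let $T_p$ attain the maximum defining $\lambda_p$. With $G=\sum_{q\in P_{T_p}}y_qy_q^\top$, put $\xi_p=G^+y_p/\sqrt{\lambda_p}$. Then
$$\langle y_p,\xi_p\rangle=\sqrt{\lambda_p},\qquad\sum_{q\in P_{T_p}}\langle y_q,\xi_p\rangle^2=1 .$$
The matrix $A(p,q)=\langle y_q,\xi_p\rangle/\sqrt{\lambda_q}$ has unit diagonal and rank at most $r$. Call an ordered pair $(p,q)$ *visible* if $q\in P_{T_p}$. If $q$ is drawn from a set $R$ with probability $\lambda_q/\lambda(R)$, then for every $p$,
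$$\mathbb E\big[A(p,q)^2\,\mathbf 1[(p,q)\text{ is visible}]\big]\le1/\lambda(R).\tag{1}$$

(a) Put $\delta=1/(4hr^2)$ and start with $R=P$. Suppose that a coordinate is observed by some point of $R$, and that the points of $R$ missing it have $\lambda$-mass at least $\delta\lambda(R)$. Record the observing point and the coordinate, and replace $R$ by the points of $R$ missing it. Repeat for as long as possible. Finally, record a remaining point and a coordinate it observes.

The recorded pairs, in reverse order, form a semi-ladder. So there are at most $\tau-1$ replacements, and the final set has $\lambda(R)\ge\delta^{\tau-1}\lambda(P)$.

Suppose that $\lambda(R)>4r^2$. Draw $r+1$ independent points from $R$ in proportion to $\lambda$. There are at most $2r^2$ ordered pairs of different draws. By the stopping rule, each is invisible with probability at most $h\delta$. Thus all are visible with probability at least $1/2$. By (1) and Markov's inequality, the sum of $A^2$ over the visible pairs is less than $1$ with probability greater than $1/2$.

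If both events occur, the drawn $(r+1)\times(r+1)$ matrix differs from the identity by less than $1$ in Frobenius norm. It is then nonsingular, contradicting $\mathrm{rank}\,A\le r$. Hence $\lambda(P)\le4r^2\delta^{1-\tau}\le(4hr^2)^\tau$. Lemma 1(a) gives the transposed bound.

(b) Include each coordinate in a random set $I$ independently with probability $\rho=h/(h+\Delta)$. Then
$$\Pr[T_p\subseteq I\subseteq\mathrm{dom}(p)]\ge\rho^h(1-\rho)^\Delta\ge\Big((h+\Delta+1)\tbinom{h+\Delta}h\Big)^{-1},$$
because $h$ is a mode of the binomial distribution with parameters $h+\Delta$ and $\rho$. On this event, $p\in P_I\subseteq P_{T_p}$, so $\lambda_p\le\mathrm{lev}(p,P_I)$. The latter scores sum to at most $r$, and taking expectations gives the first bound.

For the transposed bound, take $h=1$. The score of a coordinate $i$ is $\mathrm{lev}(i,\mathrm{dom}(p))$ for some point $p$ observing it. This is at most $\mathrm{lev}(i,I)$ whenever $i\in I\subseteq\mathrm{dom}(p)$, and the same calculation applies.

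(c) Put $\ell=\lceil Cr^2\ln(nd)/\pi\rceil$ for a large constant $C$. Call $Z\subseteq[\ell]^2$ *admissible* if some $\ell\times\ell$ matrix with unit diagonal and rank at most $r$ has $Z$ as its set of off-diagonal positions of absolute value at least $1/r$.

A strictly diagonally dominant matrix is nonsingular, so any $r+1$ indices contain a pair in $Z$. Turán's theorem gives $|Z|\ge\ell^2/(4r)$. A matrix of rank at most $r$ is a product with $2r\ell$ parameters, so Lemma 4 bounds the number of admissible sets by $\ell^{O(r\ell)}$.

Call the pattern *bad* if there are distinct points $p_1,\dots,p_\ell$, distinct coordinates $i_1,\dots,i_\ell$ and an admissible $Z$ such that $p_b$ misses $i_a$ for all $(a,b)\in Z$. This requires $\ell\le n$, and revealing entries cannot make a pattern bad. The probability of a bad pattern is therefore at most
$$(nd)^{O(r\ell)}e^{-\pi\ell^2/(4r)}\le1/(nd).$$

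Suppose that $\lambda(P)>r^4\ell^2$. Draw $r\ell$ independent points $p_a$ in proportion to $\lambda$, and write $T_{p_a}=\{i_a\}$. By (1), in some outcome every visible pair of different draws has $|A|<1/r$. The drawn points are then distinct, since $A(p,p)=1$. No coordinate occurs $r+1$ times among the $i_a$, since this would give a strictly diagonally dominant submatrix of order $r+1$. We can thus keep $\ell$ draws with distinct coordinates, and they show that the pattern is bad. ∎

**Lemma 12.** Let $\Lambda\ge\max\{1,\Lambda(r,1)\}$ and $0<\eta\le1/2$, and let $N$ be the number of distinct sets $P_i$. Given vectors $y_p\in\mathbb R^r$, reals $E_{pi}$ and multipliers $\mu_p\ge0$, put
$$G_i^\mu=\sum_{p\in P_i}\mu_py_py_p^\top,\qquad b_i^\mu=\sum_{p\in P_i}\mu_pE_{pi}y_p .$$
Omit the superscript when all $\mu_p=1$, and put $\delta_i^2=(b_i^\mu-b_i)^\top G_i^+(b_i^\mu-b_i)$. There is a $\mu$ with $O(\Lambda\eta^{-2}\log(2rN))$ nonzero entries such that
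$$(1-\eta)G_i\preceq G_i^\mu\preceq(1+\eta)G_i\ \text{ for all }i,\qquad\sum_i\delta_i^2\le\eta^2\sum_i\sum_{p\in P_i}E_{pi}^2 .$$

*Proof.* Use the scores $\lambda_p$ for $h=1$. Points of score zero contribute nothing, so assume $\lambda(P)>0$. Draw $s=\lceil3\Lambda\eta^{-2}\ln(8rN)\rceil$ independent points in proportion to $\lambda$. Each draw of $p$ adds $\lambda(P)/(s\lambda_p)$ to $\mu_p$. Both $G_i^\mu$ and $b_i^\mu$ are unbiased.

After $G_i$ is normalized to the identity on its range, one draw contributes a matrix of norm at most $\Lambda/s$. By Lemma 2 and a union bound, the first property fails with probability at most $1/4$. Moreover,
$$\mathbb E[\delta_i^2]\le\frac1s\sum_{p\in P_i,\ \lambda_p>0}\frac{\lambda(P)}{\lambda_p}E_{pi}^2\,\mathrm{lev}(p,P_i)\le\frac\Lambda s\sum_{p\in P_i}E_{pi}^2 .$$
By Markov's inequality, the second property fails with probability at most $1/3$. ∎

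### 5.2 Solutions with Few Parameters

Let $M=\max\{2,k,n,N\}$ and $\Lambda\ge\max\{1,\Lambda(k,1)\}$. For $S\subseteq P$, take parameters $\theta=(\omega_p,a_p)_{p\in S}$ with $\omega_p\in\mathbb R$ and $a_p\in\mathbb R^k$. Define the solution $V(S,\theta)$ by letting its $i$-th row $v_i$ be the minimum-norm minimizer of
$$\sum_{p\in S\cap P_i}\omega_p^2\,(p_i-\langle a_p,v\rangle)^2 .$$

**Lemma 13.** Let $0<\alpha\le1$. For every solution $V^*$, there are $S$ and $\theta$ with $|S|\le s=O(\Lambda\alpha^{-1}\log M)$ and $\mathrm{cost}(P,V(S,\theta))\le(1+\alpha)\,\mathrm{cost}(P,V^*)$.

*Proof.* Let $x_p$ be coefficient vectors for $V^*$, and let $v_i^*$ minimize $\sum_{p\in P_i}w_p(p_i-\langle x_p,v\rangle)^2$. Put
$$y_p=\sqrt{w_p}\,x_p,\qquad E_{pi}=\sqrt{w_p}\,(p_i-\langle x_p,v_i^*\rangle).$$
Then $\sum E_{pi}^2\le\mathrm{cost}(P,V^*)$, and the normal equations give $b_i=0$.

Apply Lemma 12 with $\eta=\sqrt\alpha/2$. Let $S$ be the support of $\mu$, and take $a_p=x_p$ and $\omega_p^2=\mu_pw_p$. The difference $z_i=v_i-v_i^*$ satisfies $G_i^\mu z_i=b_i^\mu$. Therefore
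$$\tfrac12z_i^\top G_iz_i\le z_i^\top G_i^\mu z_i=z_i^\top b_i^\mu\le\delta_i\sqrt{z_i^\top G_iz_i},$$
so $z_i^\top G_iz_i\le4\delta_i^2$. Using the old coefficient vectors with the new solution, and again $b_i=0$, we obtain
$$\mathrm{cost}(P,V(S,\theta))\le\sum E_{pi}^2+\sum_iz_i^\top G_iz_i\le(1+\alpha)\sum E_{pi}^2 .\qquad∎$$

**Lemma 14.** In $M^{O(ks)}d$ time, the parameter spaces of all sets $S$ with $|S|\le s$ can be divided into $M^{O(ks)}$ cells, each defined by $M^{O(1)}$ sign conditions of degree $M^{O(1)}$. On each cell, the cost and a coefficient vector of every point are explicit rational functions of degree $M^{O(1)}$.

Consequently, a $(1+\epsilon)$-approximate solution can be computed deterministically in $M^{O(k\Lambda\epsilon^{-1}\log M)}d$ time.

*Proof.* The signs of the coefficients of the characteristic polynomial of a positive semidefinite $k\times k$ matrix $G$ determine its rank $r$. Write this polynomial as $z^{k-r}\chi(z)$, and put $\psi(z)=(1-\chi(z)/\chi(0))/z$. Then $G^+b=\psi(G)b$ for every $b$ in the range of $G$. So, once the rank is fixed, the minimum-norm solution of a system of normal equations is a rational function of its coefficients of degree $O(k)$.

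For each $S$, use Lemma 4 to fix the ranks of the $N$ matrices $\sum_{p\in S\cap P_i}\omega_p^2a_pa_p^\top$. The row $v_i$ is then linear in $(p_i)_{p\in S\cap P_i}$. Its coefficients are rational in $\theta$ and depend on $i$ only through $P_i$.

Hence each quadratic $x\mapsto\|q-V(S,\theta)x\|_q^2$ has rational coefficients of degree $M^{O(1)}$. They can be computed from the sums $\sum_{i\in J}p_ip'_i$, where $J$ is a class of coordinates with equal $P_i$ and $p,p'$ observe $J$. All these sums take $O(n^2d)$ time. Apply Lemma 4 again to fix, for every $q$, the rank of the quadratic part or, for $k$-means, the best center. This gives the cells.

For the last statement, take $s$ from Lemma 13 with $\alpha=\epsilon/3$, and compute the image of the total cost on every cell. The least infimum $t^*$ is at most $(1+\epsilon/3)\mathrm{opt}$. If $t^*>0$, find a parameter of cost at most $(1+\epsilon/3)t^*$. If $t^*=0$, the images show whether zero is attained. By Lemma 13, it is attained whenever any solution has cost zero. Otherwise, find a parameter below the prescribed positive cost. ∎

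We may assume $k\le\min\{n,d\}$, so $M\le nd$. Lemmas 11(c) and 14 give the following.

**Theorem 15.** With probability at least $1-1/(nd)$ over a $\pi$-semi-random pattern, the following holds for every choice of the values. A $(1+\epsilon)$-approximate rank-$k$ approximation can be computed deterministically in time
$$(nd)^{O(k^9\pi^{-2}\epsilon^{-1}\log^3(nd))} .$$

## 6 For Coresets

This section treats both problems, with arbitrary positive weights. Let $\Gamma$ and $\Gamma'$ be the bounds on $\Lambda(k,k+1)$ and $\Lambda^\top(2k,1)$ given by Lemma 11(a), or by Lemma 11(b) when it applies. They also hold for every subpattern. Put $K=k\tau\Gamma\Gamma'$.

### 6.1 Analysis of the Sensitivities

The *sensitivity* $\sigma_P(p)$ is the least $\sigma\ge0$ such that $w_p\mathrm{cost}(p,V)\le\sigma\,\mathrm{cost}(P,V)$ for all $V$. To bound it, we split the discrepancy between two solutions into parts that each involve at most $k+1$ coordinates.

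**Lemma 16.** Let $B$ and $V$ be solutions. Let $x_q\in\mathcal X$ for $q\in P$, and put $g_q=\min_{x\in\mathcal X}\|Bx_q-Vx\|_q^2$. For every $p$, there are vectors $\xi_T\in\mathbb R^k$, indexed by the sets $T\subseteq\mathrm{dom}(p)$ with $1\le|T|\le k+1$, such that
$$g_q\ge\sum_{T\subseteq\mathrm{dom}(q)}\langle x_q,\xi_T\rangle^2\quad\text{for all }q,$$
with equality for $q=p$.

*Proof.* Vectors $\xi_T$ that are not specified below are zero.

*The case of $k$-means.* We may assume $g_p>0$. Let $z^t$ be $Bx_p$ minus the $t$-th column of $V$. Independently for each $t\in[k]$, choose $i_t\in\mathrm{dom}(p)$ with $\Pr[i_t=i]=(z^t_i)^2/\|z^t\|_p^2$. Put
$$\xi_T=\sqrt{g_p\Pr[\{i_1,\dots,i_k\}=T]}\;x_p .$$
If $x_q\ne x_p$, the sum in the lemma is zero. If $x_q=x_p$, it equals $g_p\Pr[i_1,\dots,i_k\in\mathrm{dom}(q)]$. For every $t$, this is at most $\|z^t\|_p^2\Pr[i_t\in\mathrm{dom}(q)]\le\|z^t\|_q^2$. It is therefore at most $g_q$, and it equals $g_p$ when $q=p$.

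*The case of rank $k$.* Restrict $B$ and $V$ to the rows in $\mathrm{dom}(p)$. Let the $r\le k$ columns of $W$ be an orthonormal basis of the column space of the restricted $V$. For $|T|=r+1$, the minor of $[W\ \ Bx]$ on the rows $T$ is linear in $x$. Write it as $\langle x,\xi_T\rangle$.

Let $I=\mathrm{dom}(p)\cap\mathrm{dom}(q)$. By the Cauchy–Binet formula, the sum in the lemma is the Gram determinant of $[W_I\ \ (Bx_q)_I]$. This equals
$$\det(W_I^\top W_I)\cdot\min_{x\in\mathbb R^k}\|(Bx_q-Vx)_I\|^2 .$$
The first factor is at most $1$ and the second is at most $g_q$. Both are equalities for $q=p$. ∎

**Lemma 17.**

(a) $\sum_{p\in P}\sigma_P(p)\le10\Gamma$.

(b) If $n\ge\max\{2,k\}$, one can find at least $n/2$ points of sensitivity at most $64\Gamma/n$ in $2^{O(k^2\tau^2\Gamma\log^2n)}d$ time.

*Proof.* Let $x_q$ be coefficient vectors for a solution $B$. Let $\lambda_p^B$ be the scores of Section 5.1 for $y_q=\sqrt{w_q}\,x_q$ and $h=k+1$. They sum to at most $\Gamma$. For every $V$, Lemma 16 gives
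$$w_pg_p=\sum_T\langle y_p,\xi_T\rangle^2\le\lambda_p^B\sum_T\sum_{q\in P_T}\langle y_q,\xi_T\rangle^2\le\lambda_p^B\sum_qw_qg_q .$$
By the triangle inequality, $|\sqrt{g_q}-\sqrt{\mathrm{cost}(q,V)}|\le\sqrt{\mathrm{cost}(q,B)}$. Hence
$$w_p\mathrm{cost}(p,V)\le2w_p\mathrm{cost}(p,B)+4\lambda_p^B\big(\mathrm{cost}(P,B)+\mathrm{cost}(P,V)\big).\tag{2}$$

(a) Take a sequence of solutions $B$ whose costs tend to $\mathrm{opt}$. Pass to a subsequence along which $\lambda_p^B\to\bar\lambda_p$ and $w_p\mathrm{cost}(p,B)/\mathrm{cost}(P,B)\to\beta_p$ for all $p$, reading $0/0$ as $0$. Then (2) gives $\sigma_P(p)\le2\beta_p+8\bar\lambda_p$. These bounds sum to at most $2+8\Gamma\le10\Gamma$.

(b) Call $p$ *light* for $B$ if $w_p\mathrm{cost}(p,B)\le4\,\mathrm{cost}(P,B)/n$ and $\lambda_p^B\le4\Gamma/n$. At least $n/2$ points are light.

Construct the cells of Lemma 14, with $s$ given by Lemma 13 for $\alpha=1$. By Lemma 1(c), $M\le(n+1)^\tau$, so $s=O(\Gamma\tau\log n)$. The inequality $\lambda_p^B\le4\Gamma/n$ says that the matrices
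$$\frac{4\Gamma}n\sum_{q\in P_T}w_qx_qx_q^\top-w_px_px_p^\top$$
are positive semidefinite for all relevant $T$. There are at most $N^{k+1}$ distinct sets $P_T$, and semidefiniteness is determined by the signs of the coefficients of the characteristic polynomial. By Lemma 4, in $M^{O(k^2s)}$ time we can refine the cells so that the set of light points is constant on each.

Choose the refined cell on which the cost has the least infimum, and return its light points. This infimum is at most $2\,\mathrm{opt}$. Letting $B$ approach it in (2) gives $\sigma_P(p)\le(16+48\Gamma)/n\le64\Gamma/n$ for every returned point. ∎

### 6.2 Halving a Point Set

To *halve* $P$, compute the set $H$ of Lemma 17(b) and choose independent uniform signs $\varsigma_p$ for $p\in H$. If fewer than half are negative, reverse all of them. Multiply $w_p$ by $1+\varsigma_p$ for $p\in H$, and delete the points of weight zero. At most $3n/4$ points remain. The *error* is the supremum, over all solutions of positive cost, of the relative change in cost. Solutions of cost zero keep cost zero.

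**Lemma 18.** If $n\ge\max\{20,k\}$, the expected error is $O(\sqrt{K/n}\,\log^2n)$.

*Proof.* Put $\beta=\min\{1,64\Gamma/n\}$. For a solution $V$ of cost $\gamma>0$, define $u\in\mathbb R^H$ by $u_p=w_p\mathrm{cost}(p,V)/\gamma$. Then $0\le u_p\le\beta$ and $\|u\|^2\le\beta$. The error is $\sup_V|\langle\varsigma,u\rangle|$, which is unaffected by reversing the signs. We bound the covering numbers of the vectors $u$.

*Two reductions.* An orthogonal transformation within a class of coordinates with equal $P_i$ preserves all costs. One such transformation moves the data into the first $n$ coordinates of the class. For each $V$, another fixes the data and moves the columns of $V$ into the first $n+k$ coordinates. Deleting the other coordinates therefore leaves the set of vectors $u$ unchanged. By Lemma 1(c), we may assume $d\le(n+k)(n+1)^\tau$.

Since there are finitely many sign vectors, it suffices to prove the bound for every finite family of solutions of positive cost. Let $B$ be a cheapest member of the family, with coefficient vectors $x_p$.

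*Sampling coordinates.* Fix a member $V$ of cost $\gamma$, and fix $\eta\in[1/n,1/10]$. Put $e_p=w_p\mathrm{cost}(p,B)/\gamma$. Then $\sum_pe_p\le1$, and $e_p\le\beta$ on $H$. Let $z_i\in\mathbb R^{2k}$ be the $i$-th row of $[B\ \ V]$, and put $E_{pi}=\sqrt{w_p/\gamma}\,(p-Bx_p)_i$.

Apply Lemma 12 to the transposed pattern and the vectors $z_i$. We get multipliers $\mu_i$ supported on $s=O(\Gamma'\eta^{-2}\log n)$ coordinates, with $\sum_p\delta_p^2\le\eta^2$.

For $x\in\mathcal X$, put $\zeta=\sqrt{w_p/\gamma}\,(x_p,-x)$ and
$$f_p(x)=\frac{w_p}\gamma\|p-Vx\|_p^2=e_p+2\langle b_p,\zeta\rangle+\zeta^\top G_p\zeta .$$
Define $\tilde f_p$ by the last expression with $b_p^\mu$ and $G_p^\mu$ in place of $b_p$ and $G_p$. We have $\zeta^\top G_p\zeta\le2f_p(x)+2e_p$. Thus, for $0<t\le1/4$,
$$|\tilde f_p(x)-f_p(x)|\le2\delta_p\sqrt{\zeta^\top G_p\zeta}+\eta\,\zeta^\top G_p\zeta\le2(t+\eta)(f_p(x)+e_p)+\delta_p^2/t .$$
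Since $2(t+\eta)<1$, taking infima over $\mathcal X$ gives
$$|\inf\tilde f_p-u_p|\le2(t+\eta)(u_p+e_p)+\delta_p^2/t .$$

For $p\in H$, let $\tilde u_p$ be $\inf\tilde f_p$ clipped to $[0,\beta]$. Then
$$|\tilde u_p-u_p|\le2\eta(u_p+e_p)+5\sqrt\beta\,\delta_p .$$
Indeed, this is immediate if $\delta_p>\sqrt\beta$. Otherwise take $t=\delta_p/(4\sqrt\beta)$, or let $t\to0$ if $\delta_p=0$. Consequently $\|\tilde u-u\|\le9\eta\sqrt\beta$. Round each entry of $\tilde u$ down to a multiple of $\eta\sqrt{\beta/n}$. The result is within $10\eta\sqrt\beta$ of $u$.

*Counting the rounded vectors.* There are at most $(d+1)^s=n^{O(\tau s)}$ choices for the support of $\mu$. Fix one. The rounded vector is determined by at most $n^3$ tests of the form
$$\gamma\tilde f_p(x)-\kappa\gamma\ge0\quad\text{for all }x\in\mathcal X,$$
with fixed thresholds $\kappa$. The left side is quadratic in $x$. Its coefficients are polynomials of degree at most three in $s(k+1)+1$ variables: $\gamma$, the nonzero multipliers, and the corresponding rows of $V$.

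For $k$-means, a test consists of $k$ sign conditions. For rank $k$, it says that the $(k+1)\times(k+1)$ matrix of the homogenized quadratic is positive semidefinite. This is determined by the signs of $k+1$ polynomials of degree $O(k)$. Lemma 4 gives $n^{O(ks)}$ outcomes. Therefore
$$\log\mathcal N(10\eta\sqrt\beta)=O(k\tau\Gamma'\eta^{-2}\log^2n).$$
Lemma 3, with $\rho=\sqrt\beta$ and $\alpha=10\sqrt\beta/n$, bounds the expected error by $O(\sqrt{\beta k\tau\Gamma'}\log^2n)$. ∎

### 6.3 Algorithm in Linear Time

Halving the whole input would be too slow, so we halve small groups. For a large absolute constant $C$, put
$$g_j=\lceil(CKj/\epsilon)^8\rceil,\qquad n_0=\lceil CK\epsilon^{-2}\log^4(CK/\epsilon)\rceil .$$

> **Algorithm 3: Coreset**
>
> Start with $Q=P$. For $j=1,2,\dots$, while $|Q|>n_0$:
>
> 1. If $|Q|\ge g_j$, split $Q$ into groups with sizes in $[g_j,2g_j)$ and halve each group.
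> 2. Otherwise, halve $Q$.
>
> Return $Q$.

**Theorem 19.** Let $P$ be a weighted set of $n$ points in $\mathbb H^d$ with semi-ladder index at most $\tau$. For $k$-means and for rank-$k$ approximation, an $\epsilon$-coreset of size
$$(2k)^{O(\tau)}\,\epsilon^{-2}\log^4(1/\epsilon)$$
can be computed with probability at least $9/10$ in $2^{(2k)^{O(\tau)}\log^2(1/\epsilon)}nd$ time. If each point misses at most $\Delta$ coordinates, we may take $\tau=\Delta+1$ and obtain size
$$\binom{k+\Delta}{k}\mathrm{poly}(k,\Delta)\,\epsilon^{-2}\log^4(1/\epsilon).$$

*Proof.* Consider a round of the first kind, conditioned on its input $Q$. Let $\varrho_F$ be the error in group $F$. For every solution, the cost changes by at most
$$\sum_F\varrho_F\,\mathrm{cost}(F,V)\le\Big(\sum_F\varrho_F\sum_{p\in F}\sigma_Q(p)\Big)\mathrm{cost}(Q,V).$$
By Lemmas 17(a) and 18, the expected error of the round is $O(\Gamma\sqrt K\,g_j^{-1/4})=O(\epsilon/(Cj)^2)$. No union bound over the groups is needed.

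In rounds of the second kind, the sizes decrease geometrically and exceed $n_0$. Their expected errors sum to $O(\sqrt{K/n_0}\log^2n_0)=O(\epsilon/\sqrt C)$.

For large $C$, the expected sum of all errors is thus at most $\epsilon/20$. With probability at least $9/10$, the sum is at most $\epsilon/2$, and then the output is an $\epsilon$-coreset. The size bounds follow by substituting Lemma 11(a) or (b) into $n_0$.

Round $j$ processes at most $(3/4)^{j-1}n$ groups, each of size less than $2g_j$. Put $a=k^2\tau^2\Gamma$. By Lemma 17(b), the total time is
$$nd\sum_{j\ge1}(3/4)^{j-1}\,2^{O(a\log^2g_j)}=2^{O(a\log^2(aK/\epsilon))}nd .$$
Both $a$ and $K$ are $(2k)^{O(\tau)}$. ∎

**Theorem 20.** Given $n$ points in $\mathbb H^d$ with semi-ladder index at most $\tau$, a $(1+\epsilon)$-approximate rank-$k$ approximation can be computed with probability at least $9/10$ in time
$$2^{(2k)^{O(\tau)}\epsilon^{-1}\log^2(1/\epsilon)}\,nd .$$

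*Proof.* Compute an $(\epsilon/8)$-coreset, and apply Lemma 14 to it with accuracy $\epsilon/8$. The approximation factor is at most $(1+\epsilon/8)^2/(1-\epsilon/8)\le1+\epsilon$. On the coreset, we can use $\Lambda=\Gamma$, and Lemma 1(c) gives $\log M=O(\tau\log(K/\epsilon))$. The time bound follows. ∎

## References

1. M. R. Ackermann, J. Blömer, C. Sohler. Clustering for metric and nonmetric distance measures. *ACM Trans. Algorithms*, 2010.
2. N. Alon, I. Balla, L. Gishboliner, A. Mond, F. Mousset. The minrank of random graphs over arbitrary fields. *Israel J. Math.*, 2020.
3. S. Basu, R. Pollack, M.-F. Roy. On the combinatorial and algebraic complexity of quantifier elimination. *J. ACM*, 1996.
4. V. Braverman, S. H.-C. Jiang, R. Krauthgamer, X. Wu. Coresets for clustering with missing values. *NeurIPS*, 2021.
5. B. Chazelle, J. Matoušek. On linear-time deterministic algorithms for optimization problems in fixed dimension. *J. Algorithms*, 1996.
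6. K. Cho, E. Oh. Linear-time approximation scheme for $k$-means clustering of affine subspaces. arXiv:2106.14176, 2021.
7. P. Drineas, M. W. Mahoney, S. Muthukrishnan. Sampling algorithms for $\ell_2$ regression and applications. *SODA*, 2006.
8. E. Eiben, F. V. Fomin, P. A. Golovach, W. Lochet, F. Panolan, K. Simonov. EPTAS for $k$-means clustering of affine subspaces. *SODA*, 2021.
9. G. Fabiański, M. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. *STACS*, 2019.
10. R. Ganian, T. Hamm, V. Korchemna, K. Okrasa, K. Simonov. The complexity of $k$-means clustering when little is known. *ICML*, 2022.
11. J. Gao, M. Langberg, L. J. Schulman. Analysis of incomplete data and an intrinsic-dimension Helly theorem. *Discrete Comput. Geom.*, 2008.
12. M. Inaba, N. Katoh, H. Imai. Applications of weighted Voronoi diagrams and randomization to variance-based $k$-clustering. *SoCG*, 1994.
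13. A. Kumar, Y. Sabharwal, S. Sen. Linear-time approximation schemes for clustering problems in any dimensions. *J. ACM*, 2010.
14. M. Langberg, L. J. Schulman. Universal $\epsilon$-approximators for integrals. *SODA*, 2010.
15. M. Ledoux, M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.
16. E. Lee, L. J. Schulman. Clustering affine subspaces: hardness and algorithms. *SODA*, 2013.
17. C. Musco, C. Musco, D. P. Woodruff. Simple heuristics yield provable algorithms for masked low-rank approximation. *ITCS*, 2021.
18. R. Peeters. Orthogonal representations over finite fields and the chromatic number of graphs. *Combinatorica*, 1996.
19. I. Razenshteyn, Z. Song, D. P. Woodruff. Weighted low rank approximations with provable guarantees. *STOC*, 2016.
20. J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*, 2012.
21. K. Varadarajan, X. Xiao. On the sensitivity of shape fitting problems. *FSTTCS*, 2012.

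## A Hardness Results

Known reductions supply the negative side of the dichotomy.

**Theorem 21.** Let $\mathcal M$ be a class of patterns closed under deleting points, deleting coordinates, and revealing entries.

(a) Suppose that, for some $t$, no member of $\mathcal M$ has $t$ points missing $t$ common coordinates. Then both problems have randomized $O(nd)$-time $(1+\epsilon)$-approximations on $\mathcal M$ for all fixed $k$ and $\epsilon$.

(b) Otherwise, for both problems with $k=3$, it is NP-hard on $\mathcal M$ to decide whether a solution of cost zero exists.

Moreover, under the randomized Exponential Time Hypothesis, no algorithm approximates $3$-means within any factor in $2^{o(\tau)}\mathrm{poly}(nd)$ time.

*Proof.* Part (a) follows from Lemma 1(b) and Theorems 9 and 20.

In case (b), $\mathcal M$ contains entirely missing patterns of all sizes, and hence all patterns. Deciding whether a partial real matrix has a completion of rank at most three is NP-hard [18].

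For $3$-means, use the reduction from graph coloring in [6, 16]. Vertices become points and edges become coordinates. The endpoints of an edge have values $1$ and $-1$ in its coordinate, and all other entries are missing. Cost zero is possible exactly when the graph is 3-colorable. Here $\tau$ is at most the number of vertices, so a $2^{o(\tau)}\mathrm{poly}(nd)$-time approximation would decide 3-colorability in subexponential time. ∎

The first construction below follows the idea of the lower bound in [4]. The second shows that, for weighted $k$-means, a class of patterns has coresets of bounded size only if its semi-ladder index is bounded.

**Theorem 22.**

(a) For both problems, some inputs with $\Delta$ missing entries per point require $\binom{k+\Delta}{k}$ points in every $\frac12$-coreset.

(b) Every pattern of semi-ladder index $\tau$ supports a weighted $k$-means input that requires $\tau$ points in every $\frac12$-coreset.

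*Proof.* (a) Use coordinates $0,1,\dots,k+\Delta$, with standard basis vectors $\mathbf e_i$. For each $k$-subset $T$ of $[k+\Delta]$, take the point $p_T$ that has value $1$ in coordinate $0$, has value $0$ on $T$, and misses the rest.

Let $V_T$ have columns $\mathbf e_0+\mathbf e_i$ for $i\in T$. Then $p_T$ has positive cost in both problems. Every other point misses some $i\in T$ and agrees with $\mathbf e_0+\mathbf e_i$ on its domain, so it has cost zero. Hence a coreset must contain every $p_T$.

(b) Let $(p_a,i_a)_{a\le\tau}$ be a semi-ladder, and set all observed values to zero. Give $p_a$ weight $W_a=(7\tau)^{\tau+1-a}$, and give the other points total weight at most one. If all centers equal $\mathbf e_{i_a}$, the cost is the weight of $P_{i_a}$, which lies in $[W_a,2W_a]$.

A $\frac12$-coreset with at most $\tau$ points must therefore contain a point with weight in $[W_a/(2\tau),\,3W_a]$. These $\tau$ intervals are pairwise disjoint, so the coreset has at least $\tau$ points. ∎
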